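\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}\newcommand{\cZ}{\mathcal Z}\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fk}{\mathfrak k}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}

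\title{A polynomial Szemer\'edi theorem for transformations\\ that do not commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ and $S$ be measure preserving automorphisms of a probability space, and suppose only that $T$ has zero entropy. We prove that if $p_1,\dots,p_k$ are integer polynomials divisible by $n^2$ and $\mu(A)>0$, then
$\mu(A\cap T^{-n}A\cap\dots\cap T^{-mn}A\cap S^{-p_1(n)}A\cap\dots\cap S^{-p_k(n)}A)$
has a positive Ces\`aro limit. No commutativity, ergodicity or mixing is assumed. We also show that the statement is false for general nonlinear polynomials vanishing at $0$, already for $m=1$ and a family of quadratics, although Frantzikinakis and Host proved it for each single polynomial when $m=1$. The positive result comes from an invariance principle for orbits on nilmanifolds, in which the invariance is read off from the derivative of the orbit at time $0$.
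\end{abstract}

\noindent\textbf{Keywords:} multiple recurrence, non-commuting transformations, zero entropy, nilsequences.\\
\textbf{2020 Mathematics Subject Classification:} 37A30 (Primary); 37A35, 37A44 (Secondary).

\section{Introduction and statements of results}

\subsection{Introduction}
Furstenberg \cite{Fu77} deduced Szemer\'edi's theorem from a multiple recurrence theorem, which Bergelson and Leibman later extended to polynomial iterates.

\begin{theorem}[{\cite{BL96}}]\label{BL}
Let $S_1,\dots,S_k$ be commuting measure preserving automorphisms of a probability space $(X,\mathscr B,\mu)$, and let $p_1,\dots,p_k\in\Z[n]$ have zero constant term. If $\mu(A)>0$, then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\big(A\cap S_1^{-p_1(n)}A\cap\dots\cap S_k^{-p_k(n)}A\big)>0.
\]
\end{theorem}

Commutativity can be relaxed to nilpotency \cite{Le98}, but not to solvability \cite{BL04}. The papers \cite{Fr,FH,Fa,HSY} ask how much of the theory survives when the algebraic hypothesis is dropped altogether and a dynamical hypothesis is placed on one of the transformations. Our main result is a theorem of Szemer\'edi type in this setting, with arbitrarily many iterates of both transformations.

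\begin{theorem}[cf.\ Theorem \ref{Main}]\label{MainIntro}
Let $T$ and $S$ be measure preserving automorphisms of $(X,\mathscr B,\mu)$, and suppose that $T$ has zero entropy. Let $m\in\N$ and $p_1,\dots,p_k\in n^2\Z[n]$. If $\mu(A)>0$, then
\begin{equation}\label{Rec}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(A\cap\bigcap_{i=1}^mT^{-in}A\cap\bigcap_{j=1}^kS^{-p_j(n)}A\Big)>0.
\end{equation}
\end{theorem}

For example, the iterates of $S$ may be $n^2,2n^2,\dots,kn^2$, or $n^2,n^3,\dots,n^{k+1}$. Earlier results suggest that it should be enough for the $p_j$ to be nonlinear and to vanish at $0$. Our second result shows that this is not so.

\begin{theorem}\label{Counter}
There exist $Q\in\N$, zero entropy automorphisms $T,S$ of a probability space, and a set $A$ with $\mu(A)>0$, such that for every $n\in\N$
\begin{equation}\label{NonRec}
\mu\Big(A\cap T^{-n}A\cap\bigcap_{0<|c|\le Q}\big(S^{-cn^2}A\cap S^{-c(n^2+n)}A\big)\Big)=0.
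\end{equation}
\end{theorem}

Constant terms are a familiar obstruction to recurrence. Once commutativity is dropped, the linear terms of nonlinear polynomials can be an obstruction as well, and Theorem \ref{MainIntro} says that recurrence holds when both are absent.

\subsection{Definitions and notation}
Probability spaces are standard, and an automorphism is an invertible measure preserving map. For an automorphism $R$ we write $Rf=f\circ R$, we let $\mathcal I(R)$ be the invariant $\sigma$-algebra, and we let $\cZ(R)=\bigvee_s\cZ_s(R)$ be the join of the Host--Kra factors. The Host--Kra seminorms are $\hk{\cdot}_s$. Our general reference for these notions, and for nilsystems, is \cite{HKbook}.

We write $\T=\R/\Z$, $e(u)=e^{2\pi iu}$ and $[H]=\{1,\dots,H\}$, and we denote finite averages by $\E$, as in $\E_{n\le N}$. For a sequence $c$ and $q\in\N$ we put
\[
\M_q(c)=\lim_{N\to\infty}\E_{n\le N}\,c(qn),\qquad \M=\M_1,
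\]
when the limit exists. If $c\ge0$, then $\M_{lq}(c)\le l\,\M_q(c)$.

Let $G$ be a connected and simply connected nilpotent Lie group with Lie algebra $\fg$, and let $\Gamma$ be a lattice in $G$. The word \emph{rational}, applied to vectors, subspaces, linear maps or connected subgroups, refers to the $\Q$-structure $\fg_\Q=\operatorname{span}_\Q\log\Gamma$. A \emph{path} is a map $h:\R\to G$ for which $\log h$ is a polynomial and $h(0)$ is the identity. Its \emph{velocity} $h'(0)\in\fg$ is the linear coefficient of $\log h$. A product of paths is a path, and velocities add. A \emph{nilsequence} is a sequence $F(h(n)\Gamma)$, where $h$ is a path and $F\in C(G/\Gamma)$. By \cite{Le05a} these are exactly the sequences obtained by evaluating a continuous function along an orbit of a nilsystem. We do not include their uniform limits.

\subsection{Background}
Frantzikinakis \cite{Fr} proved recurrence and mean convergence for a zero entropy $T$ iterated along $n$ together with an arbitrary $S$ iterated along sequences such as $\lfloor n^{3/2}\rfloor$. The polynomial case was then treated by Frantzikinakis and Host.

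\begin{theorem}[{\cite[Theorem 1.3]{FH}}]\label{FHthm}
Let $T,S$ be automorphisms with $T$ of zero entropy, and let $p\in\Z[n]$ satisfy $\deg p\ge2$ and $p(0)=0$. For every $A$ and $\epsilon>0$, the set of $n$ with $\mu(A\cap T^{-n}A\cap S^{-p(n)}A)\ge\mu(A)^3-\epsilon$ has positive lower density.
\end{theorem}

The entropy assumption is needed \cite[Proposition 1.4]{FH}. It is also essential that one transformation be iterated linearly and the other nonlinearly, since otherwise convergence and recurrence can fail even if both have zero entropy \cite{HSYc,Au,KS}.

Farhangi \cite{Fa} studied longer expressions when $T$ has singular spectrum, a condition stronger than zero entropy. He identified their limits under total ergodicity or weak mixing assumptions on $S$, and he proved a multiple recurrence theorem in which the transformations generate a nilpotent group. Huang, Shao and Ye \cite{HSY} proved that for ergodic $T$ and $S$, with $T$ of zero entropy, the averages of $\prod_iT^{in}f_i\prod_jS^{p_j(n)}g_j$ converge in $L^2$ whenever all the $p_j$ are nonlinear. Related results for minimal homeomorphisms appear in \cite{HSYt}.

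Convergence does not settle whether the limit is positive. In Theorem \ref{FHthm} positivity holds because the rational Kronecker factors are characteristic. For longer expressions the limit involves inverse limits of nilsystems on both sides. The way in which these are joined depends on the point $x$, and it can be almost arbitrary because $T$ and $S$ are unrelated. Theorem \ref{Counter} exploits this freedom, and the proof of Theorem \ref{MainIntro} has to control it.

\subsection{The general recurrence theorem}
We allow several transformations on the polynomial side, subject to the following hypothesis.
\begin{itemize}
\item[(H)] The automorphisms $S_1,\dots,S_k$ commute with each other. The polynomials $p_1,\dots,p_k\in\Z[n]$ are distinct, have degree at least $2$, and vanish at $0$. Either $S_1=\dots=S_k$, or the $p_j$ are pairwise linearly independent.
\end{itemize}

\begin{theorem}\label{Main}
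Assume \textup{(H)}, let $T$ be any zero entropy automorphism of the same space, and let $m\in\N$.
\begin{enumerate}[(i)]
\item For all $f_i,g_j\in L^\infty(X,\mu)$, the limit
\begin{equation}\label{Avg}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^mT^{in}f_i\prod_{j=1}^kS_j^{p_j(n)}g_j
\end{equation}
exists in $L^2(X,\mu)$.
\item Suppose that every $p_j$ is divisible by $n^2$. If all the $f_i$ and $g_j$ equal $1_A$, then the limit \eqref{Avg} is positive at almost every point of $A$.
\end{enumerate}
\end{theorem}

Theorem \ref{MainIntro} follows by discarding zero and repeated polynomials and integrating over $A$. Part (i) is proved along the lines of \cite{FH,HSY}, and the new ideas are in part (ii).

We describe them briefly. An orbit on a nilmanifold that is sampled along polynomials divisible by $n^2$ has velocity zero. A typical linear orbit has a velocity that satisfies no rational relation at all. We show that this contrast forces the joint distribution of the two orbits to be invariant under a large group that moves only the linear orbit. Crucially, neither the group nor the exceptional set of starting points depends on the polynomial orbit. Averaging over the group produces a process to which Szemer\'edi's theorem applies, with a bound that is independent of the nilsystem. This allows us to pass to inverse limits.

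Some natural problems are not settled here. Frantzikinakis and Host \cite{FH} conjecture that their averages converge almost everywhere, and our convergence statement is in norm only. We do not know whether the last sentence of (H) can be removed from Theorem \ref{Main}(ii). Finally, the transformations that we construct for Theorem \ref{Counter} are not ergodic.

\begin{question}
If $T$ and $S$ are ergodic and $T$ has zero entropy, does \eqref{Rec} hold for all nonlinear $p_j$ that vanish at $0$?
\end{question}

\section{Velocities of orbits and flat nilsequences}

\begin{definition}
A nilsequence is \textbf{flat} if it can be written as $F(h(n)\Gamma)$ with $h'(0)$ rational.
\end{definition}

Flat nilsequences form an algebra, and a continuous function of a flat nilsequence is flat. Periodic sequences are flat, as we see from the path $h(n)=n/q$ in $\R$. Replacing $h(n)$ by $h(rn)$ with $r\in\Q$ preserves rationality of the velocity. If $\psi$ is any nilsequence and $p\in n^2\Z[n]$, then $\psi(p(n))$ is flat, because $h\circ p$ has velocity zero.

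Our first lemma is the usual factorization of a polynomial orbit \cite{Le05a,GT}, in which we keep track of the velocity.

\begin{lemma}\label{Velocity}
For every path $h$ in $G$ there is a connected rational subgroup $H$, with Lie algebra $\fh$, such that the following hold.
\begin{enumerate}[(i)]
\item The closure of $\{h(n)\Gamma:n\in\N\}$ is a finite union of closed $H$-orbits, and $(h(n)\Gamma)$ is equidistributed for an $H$-invariant measure.
\item $h'(0)\in\fh+\fg_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some nonzero rational functional $\xi$ on $\fg$ vanishes on $[\fg,\fg]$ and is such that the polynomial $\xi(\log h(n))$ has rational coefficients. Choose $Y\in\fg_\Q$ with $\xi(Y)=1$. Then $h(n)=h_1(n)\exp(\xi(\log h(n))Y)$, where $h_1$ is a path in the rational subgroup $\exp(\ker\xi)$. We repeat this for as long as possible. The result is a factorization $h=h_*\gamma$, where $\log\gamma$ has rational coefficients and $h_*$ is a path in a connected rational subgroup $H$ for which no such functional on $\fh$ exists. Since $h'(0)=h_*'(0)+\gamma'(0)$, we have (ii).

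The sequence $\gamma(n)\Gamma$ is periodic. For each integer $r$, the stabilizer of $\gamma(r)\Gamma$ in $H$ is a lattice commensurable with $H\cap\Gamma$. By Weyl's theorem and Leibman's criterion \cite{Le05a}, the sequence $h_*(n)\gamma(r)\Gamma$ is equidistributed in the closed orbit $H\gamma(r)\Gamma$ along every arithmetic progression. This gives (i).
\end{proof}

Call $V\in\fg$ \emph{totally irrational} if $\xi(V)\notin\Q$ for every nonzero rational functional $\xi$. We will use Lemma \ref{Velocity}(ii) through the following observation. Let $\iota:\fg\to\fg'$ be a rational linear map, let $\fh\subseteq\fg'$ be a rational subspace, and let $V\in\fg$ be totally irrational. Then
\begin{equation}\label{Hull}
\iota V\in\fh+\fg'_\Q\quad\Longrightarrow\quad\iota\fg\subseteq\fh.
\end{equation}
Indeed, if $\xi$ is a rational functional that vanishes on $\fh$, then $\xi(\iota V)\in\Q$, and so $\xi\circ\iota=0$.

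Now let $R$ be an ergodic nilsystem on a connected nilmanifold. We may write the nilmanifold as $G/\Gamma$ with $G$ connected and simply connected, and the map as $R(x\Gamma)=a\,\alpha(x)\Gamma$, where $a\in G$ and $\alpha$ is a unipotent automorphism of $G$ that preserves $\Gamma$. Form the nilpotent Lie algebra $\tilde\fg=\fg\rtimes\R C$, in which $\ad C$ is the rational derivation $\log d\alpha$, and define $B\in C+\fg$ by $\exp B=a\exp C$. Put
\[
\fg_1=\fg,\qquad\fg_{l+1}=[\tilde\fg,\fg_l].
\]
These are decreasing rational ideals, and $[\fg_j,\fg_l]\subseteq\fg_{j+l}$. For $x\in G$ let $B_x=\Ad(x^{-1})B$. Then
\begin{equation}\label{Orbit}
R^n(x\Gamma)=x\,g_x(n)\Gamma,\qquad\text{where }g_x(t)=\exp(tB_x)\exp(-tC).
\end{equation}
The map $g_x$ is a path in $G$ with velocity $V_x=B_x-C$.

\begin{lemma}\label{Generic}
For almost every $x\in G$, the vector $V_x$ is totally irrational.
\end{lemma}

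\begin{proof}
Put $V=B-C$. We first note that
\begin{equation}\label{Horizontal}
\zeta(V)\notin\Q\quad\text{for every nonzero rational functional $\zeta$ on $\fg$ that vanishes on $\fg_2$.}
\end{equation}
Indeed, after multiplying $\zeta$ by a positive integer, $x\Gamma\mapsto e(\zeta(\log x))$ is an eigenfunction of $R$ with eigenvalue $e(\zeta(V))$. None of its nonzero powers is constant, so \eqref{Horizontal} follows from ergodicity.

Let $\xi$ be any nonzero rational functional on $\fg$. The function $x\mapsto\xi(V_x)$ is a polynomial, so if it is not constant, then it is irrational almost everywhere. Suppose that it is constant. By \eqref{Horizontal} it suffices to show that $\xi$ vanishes on $\fg_2$.

The span of the vectors $B_x-B$ lies in $\ker\xi$, is $\Ad(G)$-invariant, and contains $[B,\fg]$. It is therefore an ideal of $\tilde\fg=\fg+\R B$. Let $\fk$ be the largest ideal of $\tilde\fg$ contained in $\ker\xi$. Then $[B,\fg]\subseteq\fk$. Also $\fk$ is rational, being the common kernel of the functionals $\xi\circ\ad Y_1\circ\dots\circ\ad Y_r$ with $r\ge0$ and $Y_i\in\fg_\Q\cup\{C\}$.

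Suppose that $\fg_2\not\subseteq\fk$, and take the largest $l\ge1$ with $\fg_{l+1}\not\subseteq\fk$. Since $\fg_{l+1}\subseteq[\fg,\fg_l]+\fk$, there are a rational $Y\in\fg_l$ and a rational functional $\eta$ vanishing on $\fk$ for which $\zeta=\eta([\,\cdot\,,Y])$ is nonzero on $\fg$. This $\zeta$ vanishes on $\fg_2$, because $[\fg_2,Y]\subseteq\fg_{l+2}\subseteq\fk$. But $\zeta(V)=-\eta([C,Y])\in\Q$, which contradicts \eqref{Horizontal}.
\end{proof}

The next theorem is the purpose of this section. Note that the exceptional set does not depend on $\psi$, and that the constant in (iii) does not depend on the nilsystem or on its step.

\begin{theorem}\label{NilMain}
Let $(Y,\nu,R)$ be an ergodic nilsystem with $q_0$ connected components, let $m\in\N$, and let $f:Y\to[0,1]$ be continuous. There is a measurable $\Phi_f:Y\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item For almost every $z\in Y$ there is a flat nilsequence $\phi$ with values in $[0,1]$ and $\phi(0)=\Phi_f(z)$, such that for every flat nilsequence $\psi$ and every multiple $q$ of $q_0$,
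\[
\M_q\Big(\psi(n)\prod_{i=1}^mf(R^{in}z)\Big)=\M_q(\psi\phi).
\]
\item For almost every $z\in Y$, every $1\le i\le m$, and all $\psi$ and $q$ as in \textup{(i)},
\[
\M_q\big(\psi(n)f(R^{in}z)\big)=\M_q(\psi)\,\M_q\big(f(R^{in}z)\big).
\]
\item If $f\ge\eta$ on a set $D$ with $\nu(D)\ge\delta>0$, then $\int_D\Phi_f\,d\nu\ge c(m,\delta)\eta^m$, where $c(m,\delta)>0$ depends only on $m$ and $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to treat the case $q=q_0=1$, and to prove (ii) with $\int f\,d\nu$ as the last factor. To see this, note that $R^{q_0}$ is an ergodic nilsystem on each component. We apply the special case there to the flat nilsequence $\psi(q_0n)1_{(q/q_0)\Z}(n)$, and we replace the path $h(n)$ that defines $\phi$ by $h(n/q_0)$. For (iii), the components in which $D$ has relative measure at least $\delta/2$ have total measure at least $\delta/2$. So let $Y=G/\Gamma$ be as in \eqref{Orbit}, and let $z=x\Gamma$ with $V_x$ totally irrational.

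\emph{Step 1: the linear orbit.} Consider the Lie algebra of $\fg$-valued polynomials
\[
\fl=\bigoplus_{l\ge1}t^l\fg_l.
\]
Let $L=\exp\fl$, a group of maps $\ell:\R\to G$, and let $\Lambda$ be the lattice of those $\ell$ with $\ell(\Z)\subseteq\Gamma$. The rational elements of $\fl$ are the polynomials with coefficients in $\fg_\Q$. By the Baker--Campbell--Hausdorff formula $g_x\in L$. Hence $h(n)=(t\mapsto g_x(nt))$ is a path in $L$, and its velocity is $tV_x$. By \eqref{Orbit},
\begin{equation}\label{DefF}
\prod_{i=1}^mf(R^{in}z)=F(h(n)\Lambda),\qquad\text{where }F(\ell\Lambda)=\prod_{i=1}^mf(x\,\ell(i)\Gamma).
\end{equation}

We claim that $(h(n)\Lambda)$ is dense in $L/\Lambda$. For almost every $x$ this is a theorem of Ziegler \cite{Zi}, and Lemma \ref{Velocity} gives a short proof. Let $Z$ be the closure of the orbit and let $H$ be the group given by that lemma. By \eqref{Hull}, $t\fg\subseteq\fh$. Suppose that a continuous map $\sigma$ of $L/\Lambda$ sends $Z$ into itself and satisfies $\sigma(uw)=\vartheta(u)\sigma(w)$ for all $u\in L$ and $w\in L/\Lambda$, where $\vartheta$ is an automorphism of $L$. Then $\vartheta(H)\subseteq H$, because the components of $Z$ are $H$-orbits and stabilizers are discrete. We apply this to the two well defined maps induced by
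\[
\ell(t)\mapsto\ell(2t)\qquad\text{and}\qquad\ell(t)\mapsto\exp(tB_x)\,\ell(t)\exp(-tC),
\]
which send $h(n)$ to $h(2n)$ and to $h(n+1)$. The first shows that $\fh$ is graded, say $\fh=\bigoplus_lt^l\fh_l$. The second shows that $\fh$ is invariant under $e^{t\ad B_x}$, so that $[B_x,\fh_l]\subseteq\fh_{l+1}$. As $\fh_1=\fg$, we also have $[\fg,\fh_l]\subseteq\fh_{l+1}$. By induction $\fh_l=\fg_l$ for all $l$, and the claim follows.

\emph{Step 2: invariance.} Let $\fn$ be the ideal of $\fl$ generated by $t\fg$, and put $N=\exp\fn$. Explicitly,
\begin{equation}\label{DefN}
\fn=\bigoplus_{l\ge1}t^l\fn_l,\qquad\fn_1=\fg,\qquad\fn_l=\sum_{j=1}^{l-1}[\fg_j,\fn_{l-j}]\quad(l\ge2).
\end{equation}
The group $N$ is rational and normal, so its orbits in $L/\Lambda$ are closed. The average $\bar F$ of $F$ over these orbits is a continuous function on the quotient nilmanifold $L/N\Lambda$. Define $\phi(n)=\bar F(h(n)\Lambda)$. The image of $h$ in $L/N$ has velocity zero, so $\phi$ is flat. Its value at $0$ is
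\[
\Phi_f(z):=\int_{N/(N\cap\Lambda)}\prod_{i=1}^mf(x\,\ell(i)\Gamma)\,d\ell.
\]
This depends only on $z$, since conjugation by $\Gamma$ preserves $N$ and $\Lambda$.

Let $\psi(n)=F^*(h^*(n)\Gamma^*)$, where $h^*$ is a path with rational velocity in a group $G^*$. Apply Lemma \ref{Velocity} to the path $(h,h^*)$ in $L\times G^*$, and now let $H$ denote the resulting group. The velocity of this path differs from $(tV_x,0)$ by a rational vector, so \eqref{Hull} gives $t\fg\oplus0\subseteq\fh$. By Step 1, finitely many closed $H$-orbits project onto $L/\Lambda$, so $H$ projects onto $L$. It follows that $\fh\cap(\fl\oplus0)$ is an ideal of $\fl\oplus0$, and therefore it contains $\fn\oplus0$.

Thus the limiting distribution of $(h(n)\Lambda,h^*(n)\Gamma^*)$ is invariant under $N$ acting on the first coordinate alone. The functions $F\otimes F^*$ and $\bar F\otimes F^*$ then have the same integral, which is (i). For (ii) we repeat the argument with $F(\ell\Lambda)=f(x\,\ell(i)\Gamma)$. Evaluation at $i$ maps $N$ onto $G$, so in this case $\bar F$ is the constant $\int f\,d\nu$.

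\emph{Step 3: positivity.} Each $\fn_l$ is a rational ideal of $\fg$, and we claim that $\fn_{l+1}\subseteq\fn_l$. This is clear for $l=1$. For $l\ge2$, the terms $[\fg_j,\fn_{l+1-j}]$ with $j<l$ lie in $[\fg_j,\fn_{l-j}]$ by induction, and the remaining term $[\fg_l,\fn_1]$ lies in $[\fg_{l-1},\fn_1]$.

Adjoining the constant polynomials, we obtain a group $\hat N=\exp(\fg\oplus\fn)$. Its elements with $\ell(\Z)\subseteq\Gamma$ form a lattice $\hat\Lambda$. Choose $\ell\hat\Lambda$ at random according to Haar measure, and put $z_i=\ell(i)\Gamma$ for $i\in\Z$. Since the $\fn_l$ decrease, each substitution $t\mapsto bt+c$ with $b\in\N$ and $c\in\Z$ is an automorphism of $\hat N$. It maps $\hat\Lambda$ into itself, so it preserves the Haar measure of $\hat N/\hat\Lambda$. Hence $(z_{bi+c})_i$ has the same law as $(z_i)_i$. Moreover $z_0$ has law $\nu$, and disintegration over $z_0$ gives
\[
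\int_D\Phi_f\,d\nu=\E\Big[1_D(z_0)\prod_{i=1}^mf(z_i)\Big]\ge\eta^m\,\mathbb P(z_0,\dots,z_m\in D).
\]
By Szemer\'edi's theorem there is a $K=K(m,\delta)$ such that every subset of $[K]$ of density at least $\delta/2$ contains a progression of length $m+1$. The set $\{i\in[K]:z_i\in D\}$ has this density with probability at least $\delta/2$. There are at most $K^2$ such progressions in $[K]$, and they are all equally likely to lie in that set. Therefore $\mathbb P(z_0,\dots,z_m\in D)\ge\delta/(2K^2)$.
\end{proof}

\begin{remark}
Part (ii) is a relative of the equidistribution property that Frantzikinakis and Host \cite{FH} use for a single polynomial. Parts (i) and (iii) are what allow more than one iterate of $T$.
\end{remark}

\section{Recurrence and non-recurrence in measure preserving systems}

\subsection{Preliminary results}
We list the known results that we need. For a real function $f$ and $h\in\Z^s$, put $\Delta_hf=\prod_{\omega\in\{0,1\}^s}R^{\omega\cdot h}f$.

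\begin{theorem}[Host and Kra \cite{HK05,HKbook}]\label{HK}
Let $R$ be an automorphism, and let $f,f_i$ be real functions bounded by $1$.
\begin{enumerate}[(i)]
\item We have $\E[f|\cZ(R)]=0$ if and only if $\hk f_s=0$ for every $s$. Moreover $\E_{h\in[H]^s}\hk{\Delta_hf}_m^{2^m}\to\hk f_{m+s}^{2^{m+s}}$ as $H\to\infty$.
\item The averages $\E_{n\le N}\prod_{i=1}^mR^{in}f_i$ converge in $L^2$ to a function of norm at most $m\min_i\hk{f_i}_m$.
\item A $\cZ(R)$-measurable function is measurable with respect to the corresponding factor of almost every ergodic component. If $R$ is ergodic, then $\cZ(R)$ is generated by an increasing sequence of nilsystem factors whose connecting maps are continuous.
\end{enumerate}
\end{theorem}

\begin{theorem}[Host and Kra \cite{HKpoly}, Leibman \cite{Le05b}, Frantzikinakis and Kuca \cite{FK}]\label{Char}
Let $R_1,\dots,R_\ell$ be commuting automorphisms, and let $P_1,\dots,P_\ell\in\Z[n]$ be distinct nonzero polynomials that vanish at $0$. Suppose that the $R_j$ are all equal, or that the $P_j$ are pairwise linearly independent. If the $g_j$ are bounded and $\E[g_j|\cZ(R_j)]=0$ for some $j$, then $\E_{n\le N}\prod_jR_j^{P_j(n)}g_j\to0$ in $L^2$.
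\end{theorem}

\begin{theorem}[{Host and Kra \cite[Section 2]{HK09}}]\label{Anti}
Let $a$ be a bounded real sequence, and let $N_l\to\infty$ be such that $c(h)=\lim_l\E_{n\le N_l}\prod_{\omega\in\{0,1\}^s}a(n+\omega\cdot h)$ exists for all $s$ and all $h\in\Z^s$. Then $\lim_H\E_{h\in[H]^s}c(h)$ exists. If this limit is $0$ for every $s$, then $\E_{n\le N_l}a(n)\psi(n)\to0$ for every nilsequence $\psi$.
\end{theorem}

\begin{theorem}[Bergelson and Leibman \cite{BL96,BL18}]\label{Unif}\leavevmode
\begin{enumerate}[(i)]
\item Let $P_1,\dots,P_\ell\in\Z[n]$ vanish at $0$ and let $\delta>0$. There is a $c>0$ such that for all commuting automorphisms $R_1,\dots,R_\ell$, all $D$ with $\mu(D)\ge\delta$, and all $q\in\N$,
\[
\liminf_{N\to\infty}\E_{n\le N}\,\mu\Big(D\cap\bigcap_jR_j^{-P_j(qn)}D\Big)\ge c.
\]
\item If $\chi\ge0$ is a nilsequence with $\chi(0)>0$, then there is a $K\in\N$ such that $\max_{l\le K}\chi(ln)\ge\chi(0)/2$ for every $n\in\N$.
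\end{enumerate}
\end{theorem}

The uniformity in $q$ in (i) comes from a standard averaging argument. Let $d=\max_j\deg P_j$, and for each $n$ apply the finite form of the multidimensional polynomial Szemer\'edi theorem to the action of $\Z^{\ell d}$ generated by the $R_j^{(qn)^i}$ with $1\le i\le d$. We obtain $K$ and $c_1>0$, depending only on $\delta$ and the $P_j$, such that $\mu(D\cap\bigcap_jR_j^{-P_j(rqn)}D)\ge c_1$ for some $r\le K$. One may then take $c=c_1/K^2$. Part (ii) holds because the set of return times of a point of a nilsystem to any of its neighborhoods is an $\mathrm{IP}_K^*$ set for some $K$, and so it meets $\{n,2n,\dots,Kn\}$.

Let $\cN$ be the set of bounded sequences that are limits of nilsequences in the seminorm $\limsup_N\E_{n\le N}|c(n)|$. Define $\cN_\flat$ in the same way using flat nilsequences. Both sets are algebras that are closed under $c(n)\mapsto c(ln)$ for $l\in\N$, and every $\M_q$ is defined on them. The identities in Theorem \ref{NilMain}(i) and (ii) extend by continuity to all $\psi\in\cN_\flat$.

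\begin{lemma}\label{Besicovitch}
Let $g$ be bounded and $\cZ(R)$-measurable, and let $p\in\Z[n]$ vanish at $0$. For almost every $x$ the sequence $g(R^{p(n)}x)$ belongs to $\cN$. If $n^2$ divides $p$, then it belongs to $\cN_\flat$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.1]{CFH} there are bounded functions $g_r$ with $\|g-g_r\|_1\le2^{-r}$ such that $(g_r(R^nx))_n$ is a uniform limit of nilsequences for almost every $x$. By Bourgain's theorem \cite{Bo}, the mean $\M(|g-g_r|(R^{p(n)}x))$ exists almost everywhere. Its integral is at most $2^{-r}$, so it tends to $0$ almost everywhere as $r\to\infty$. It remains to recall that $\psi\circ p$ is a nilsequence whenever $\psi$ is, and that it is flat when $n^2$ divides $p$.
\end{proof}

\subsection{Main results}
In this subsection $T$ has zero entropy and (H) holds. Given real functions $f_i,g_j$ bounded by $1$, we write
\begin{equation}\label{ab}
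a_x(n)=\prod_{i=1}^mf_i(T^{in}x),\qquad b_x(n)=\prod_{j=1}^kg_j(S_j^{p_j(n)}x).
\end{equation}
The following lemma is the only place where entropy is used. It is a form of the Pinsker factor argument of \cite{FH}, carried out with Azuma's inequality for multiplicative systems \cite{Az}.

\begin{lemma}\label{Entropy}
If $\E[g_j|\cZ(S_j)]=0$ for some $j$, then $\E_{n\le N}a_x(n)b_x(n)\to0$ in $L^2(X,\mu)$.
\end{lemma}

\begin{proof}
We may assume that the $f_i$ are measurable with respect to a finite partition $\mathcal P$. If $p_i(n+t)-cp_j(n)$ is constant, then $c$ and $t$ are determined by $i$ and $j$, as we see from the two leading coefficients. Choose $L\in\N$ larger than every such $|t|$. The polynomials $p_j(n+Lh)-p_j(Lh)$, indexed by $(j,h)\in[k]\times\Z$, are then distinct, and they are pairwise linearly independent if the $p_j$ are. Theorem \ref{Char} gives
\begin{equation}\label{Mult}
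\lim_{N\to\infty}\E_{n\le N}\int\prod_{h\in E}b_x(n+Lh)\,d\mu(x)=0\qquad\text{for every finite nonempty }E\subseteq\N.
\end{equation}

Let $\mathbb P_N$ denote probability when $(x,n)$ is chosen from $X\times[N]$ with the product of $\mu$ and the uniform measure, and fix $\epsilon>0$. For $|u|\le1$ we have $e^{\epsilon u}\le\cosh\epsilon+u\sinh\epsilon$. We multiply $H$ of these inequalities, expand, and use \eqref{Mult} and $\cosh\epsilon\le e^{\epsilon^2/2}$. By Markov's inequality, every fixed $w\in[-1,1]^H$ satisfies
\[
\limsup_{N\to\infty}\mathbb P_N\Big(\big|\E_{h\le H}\,w_hb_x(n+Lh)\big|\ge\epsilon\Big)\le2e^{-\epsilon^2H/2}.
\]
Since $T$ has zero entropy, for large $H$ some $e^{\epsilon^2H/4m}$ or fewer atoms of $\bigvee_{t=1}^{mLH}T^{-t}\mathcal P$ cover a set of measure at least $1-\epsilon/m$. With probability at least $1-\epsilon$ all the points $T^{in}x$ lie in that set. The vector $(a_x(n+Lh))_{h\le H}$ then belongs to a fixed list of at most $e^{\epsilon^2H/4}$ vectors. A union bound over the list gives
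\[
\limsup_{N\to\infty}\int\E_{n\le N}\big|\E_{h\le H}\,a_x(n+Lh)b_x(n+Lh)\big|\,d\mu(x)\le2\epsilon+2e^{-\epsilon^2H/4}.
\]
The left side bounds $\limsup_N\|\E_{n\le N}a_x(n)b_x(n)\|_1$. We let $H\to\infty$ and then $\epsilon\to0$. As the averages are bounded, they also tend to $0$ in $L^2$.
\end{proof}

\begin{lemma}\label{LinearSide}
Suppose that every $g_j$ is $\cZ(S_j)$-measurable and that $\E[f_i|\cZ(T)]=0$ for some $i$. Then $\E_{n\le N}a_x(n)b_x(n)\to0$ in $L^2(X,\mu)$.
\end{lemma}

\begin{proof}
For $h\in\Z^s$, Theorem \ref{HK}(ii) shows that $\E_{n\le N}\prod_\omega a_x(n+\omega\cdot h)$ converges in $L^2$ to a function $c_h(x)$ with $\|c_h\|_2\le m\hk{\Delta_{ih}f_i}_m$. By Theorem \ref{HK}(i), $\E_{h\in[H]^s}\|c_h\|_2\to0$ for every $s$. Any sequence of lengths tending to infinity has a subsequence along which all of these correlations converge almost everywhere. By Fatou's lemma, $a_x$ satisfies the hypotheses of Theorem \ref{Anti} along that subsequence, with all the limits equal to $0$, for almost every $x$. By Lemma \ref{Besicovitch} we have $b_x\in\cN$ for almost every $x$. So the averages of $a_xb_x$ tend to $0$ almost everywhere along the subsequence, which proves the lemma.
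\end{proof}

We turn to positivity. Call a sequence $b:\N\to[0,1]$ \emph{admissible} if $b\in\cN_\flat$ and
\[
\limsup_{r\to\infty}\M_{r!}(\chi b)>0\qquad\text{for every nilsequence $\chi\ge0$ with $\chi(0)>0$.}
\]

\begin{lemma}\label{Admissible}
Suppose that $n^2$ divides every $p_j$, and let $g_j=\E[1_A|\cZ(S_j)]$. Then $b_x$ is admissible for almost every $x\in A$.
\end{lemma}

\begin{proof}
By Lemma \ref{Besicovitch}, $b_x\in\cN_\flat$ almost everywhere. Put $\beta_{K,r}(x)=\M_{r!}\big(\prod_{l\le K}b_x(ln)\big)$. We claim that for each $K$ we have $\limsup_r\beta_{K,r}>0$ almost everywhere on $A$. Each $g_j$ is positive almost everywhere on $A$. So if the claim fails, then there are an $\eta>0$ and a set $D$ of positive measure on which $g_j\ge\eta$ for all $j$ and $\beta_{K,r}\to0$. However,
\[
\int_D\beta_{K,r}\,d\mu\ge\eta^{kK}\liminf_{N\to\infty}\E_{n\le N}\,\mu\Big(D\cap\bigcap_{j\le k,\ l\le K}S_j^{-p_j(l\,r!\,n)}D\Big),
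\]
and by Theorem \ref{Unif}(i) the right side has a positive lower bound that is independent of $r$. This proves the claim.

Given $\chi$, take $K$ from Theorem \ref{Unif}(ii). Then $\frac12\chi(0)\prod_{l\le K}b_x(ln)\le\sum_{l\le K}\chi(ln)b_x(ln)$ for every $n$. Averaging over multiples of $r!$ gives $\frac12\chi(0)\beta_{K,r}(x)\le K^2\,\M_{r!}(\chi b_x)$.
\end{proof}

\begin{prop}\label{Positivity}
Let $R$ be an ergodic automorphism of $(X,\nu)$, and let $f:X\to[0,1]$ be $\cZ(R)$-measurable. For almost every $z$ with $f(z)>0$, every admissible sequence $b$ satisfies
\[
\M\Big(b(n)\prod_{i=1}^mf(R^{in}z)\Big)>0.
\]
\end{prop}

\begin{proof}
By Theorem \ref{HK}(iii) we may choose increasing nilsystem factors $Y_s$ that generate $\cZ(R)$, and continuous $f_s:Y_s\to[0,1]$ with $\|f-f_s\|_2\le2^{-s}$. We regard functions on $Y_s$ as functions on $X$, and we write $\Phi_s=\Phi_{f_s}$. Let
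\[
\epsilon_s(z)=\sum_{i=1}^m\sup_{r\in\N}\M_{r!}\big(|f-f_s|(R^{in}z)\big).
\]
By the ergodic theorem the mean inside the supremum equals $\E[\,|f-f_s|\mid\mathcal I(R^{i\cdot r!})](z)$, which is a martingale in $r$. Doob's inequality gives $\|\epsilon_s\|_2\le2m\,2^{-s}$, so $\epsilon_s\to0$ almost everywhere.

Next, $\limsup_s\Phi_s>0$ almost everywhere on $\{f>0\}$. Otherwise there are an $\eta>0$ and a $\cZ(R)$-measurable set $D$ of positive measure on which $f\ge2\eta$ and $\Phi_s\to0$. We can choose sets $D_s\subseteq Y_s$ on which $f_s\ge\eta$ and for which $\nu(D\triangle D_s)\to0$. Then $\int_{D_s}\Phi_s\,d\nu\to0$, contrary to Theorem \ref{NilMain}(iii).

Fix $z$ with $\epsilon_s(z)\to0$ and $\limsup_s\Phi_s(z)>0$. After discarding a null set, we may assume that $a(n)=\prod_if(R^{in}z)$ lies in $\cN$, and that Theorem \ref{NilMain}(i) and (ii) hold at $z$ for all of the countably many functions $f_s$ and $|f_s-f_{s'}|$. None of these conditions involves $b$. Choose $c>0$ and $s$ such that
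\[
\Phi_s(z)>3c\qquad\text{and}\qquad\epsilon_s(z)<c.
\]
Let $\phi$ be the flat nilsequence that Theorem \ref{NilMain}(i) associates with $f_s$ and $z$, and put $\chi=\max(\phi-3c,0)$. Then $\chi$ is flat, $0\le\chi\le1$, $\chi(0)>0$, and $\chi\phi\ge3c\chi$.

Now let $b$ be admissible. Put $\psi=\chi b\in\cN_\flat$ and $\beta=\limsup_r\M_{r!}(\psi)\in(0,1]$. Choose $s'>s$ with $\epsilon_{s'}(z)<c\beta/2$. Then choose $q=r!$, divisible by the numbers of components of $Y_s$ and $Y_{s'}$, with $\M_q(\psi)>\beta/2$. With $u=|f_s-f_{s'}|$ we have
\[
a(n)\ge\prod_{i=1}^mf_s(R^{in}z)-\sum_{i=1}^mu(R^{in}z)-\sum_{i=1}^m|f-f_{s'}|(R^{in}z).
\]
We multiply by $\psi$ and apply $\M_q$. By Theorem \ref{NilMain}(i) the product contributes $\M_q(\psi\phi)\ge3c\,\M_q(\psi)$. By Theorem \ref{NilMain}(ii) the first sum contributes
\[
\M_q(\psi)\sum_{i=1}^m\M_q\big(u(R^{in}z)\big)\le\M_q(\psi)\big(\epsilon_s(z)+\epsilon_{s'}(z)\big)\le2c\,\M_q(\psi).
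\]
The second sum contributes at most $\epsilon_{s'}(z)$. Therefore $\M_q(a\psi)\ge c\,\M_q(\psi)-\epsilon_{s'}(z)>0$, and $\M(ab)\ge q^{-1}\M_q(a\psi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(i) By linearity we may assume that all the functions are real and bounded by $1$. Lemma \ref{Entropy} allows us to replace each $g_j$ by $\E[g_j|\cZ(S_j)]$. Lemma \ref{LinearSide} then allows us to replace each $f_i$ by $\E[f_i|\cZ(T)]$. After these replacements $a_xb_x\in\cN$ for almost every $x$, by Lemma \ref{Besicovitch}. So the limit \eqref{Avg} exists and equals $\M(a_xb_x)$.

(ii) Fix Borel versions of $f=\E[1_A|\cZ(T)]$ and $g_j=\E[1_A|\cZ(S_j)]$ with values in $[0,1]$, and define $a_x,b_x$ by \eqref{ab} with every $f_i=f$. By Lemma \ref{Admissible} there is a Borel set $A_0\subseteq A$ with $\mu(A_0)=\mu(A)$ on which $b_x$ is admissible and $f>0$. Consider
\[
W=\Big\{z:\ f(z)>0\text{ and }\liminf_{N\to\infty}\E_{n\le N}\,a_z(n)b_y(n)=0\text{ for some }y\in A_0\Big\}.
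\]
This set is analytic, and hence universally measurable. By Theorem \ref{HK}(iii) and Proposition \ref{Positivity}, it is null for almost every ergodic component of $T$. Therefore $\mu(W)=0$. For $x\in A_0\setminus W$ we take $z=y=x$ and obtain $\M(a_xb_x)>0$.
\end{proof}

\subsection{The counterexample}
We now prove Theorem \ref{Counter}. Put
\[
p_1(n)=n^2,\qquad p_2(n)=n^2+n.
\]
The construction has infinitely many levels, each with twice as many independent frequencies as the one before. Suppose that a point of $A$ returns at time $n$, and that the frequencies $\omega$ of one level make $p_1(n)\omega$ and $p_2(n)\omega$ small on average. The return under $T$ will pass this property to a small part of the next level, selected according to the point. The returns under $S$ will then spread it to the whole of that level. Since the property cannot hold at every level, there are no returns.

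For $u\in\T$ let $\|u\|$ be the distance from $u$ to $0$, and let $P(u)=1-\cos2\pi u$, so that $|e(u)-1|^2=2P(u)$. For a vector $w$ with entries in $\T$, let $P(w)$ be the average of $P$ over the entries. The transfer between levels uses a random code.

\begin{lemma}\label{Code}
There is an absolute constant $C_0$ with the following property. Let $0<\eta\le\frac12$, let $d,d'\in\N$ satisfy $d\ge C_0d'\log(1/\eta)$, and let $c_1,\dots,c_d$ be complex numbers of modulus at most $1$. Then there are $k_1,\dots,k_d\in\Z^{d'}$ such that
\[
\big|\E_{l\le d}\,c_l\,e(k_l\cdot w)\big|\le0.1\qquad\text{for every }w\in\T^{d'}\text{ with }P(w)\ge\eta.
\]
\end{lemma}

\begin{proof}
Let $t=\lceil8/\eta\rceil$. Choose the $k_l$ independently, each as a sum of $t$ independent steps. A step is $0$ with probability $\frac12$, and otherwise it is a uniformly chosen standard basis vector with a random sign. If $P(w)\ge\eta$, then $e(k_l\cdot w)$ has expectation $(1-P(w)/2)^t\in[0,0.02]$. By Hoeffding's inequality, the average in the statement has modulus greater than $0.06$ with probability at most $4e^{-cd}$, where $c>0$ is absolute.

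Cut $\T^{d'}$ into $(200t)^{d'}$ equal cubes, and select a point with $P(w)\ge\eta$ from each cube that contains one. If $C_0$ is large, then with positive probability the bound $0.06$ holds at all the selected points. Each $k_l$ has $\ell^1$ norm at most $t$, so the average varies by at most $2\pi/200<0.04$ on a cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
For $J\in\N$ put $\kappa=J^{-1/2}$ and $\eta=10^{-4}/(4J)$. Fix a large $J$ with $24C_0\kappa\log(1/\eta)\le1$, and let $Q=J!$. Let $d_r=2^r$ for $r\ge r_0$, where $r_0$ is large.

\emph{The space and the set.} Let $(X,\mu)$ be the product space with independent and uniformly distributed coordinates
\[
z_r\in\T^{d_r},\qquad y_r,\beta_r\in\T^{2d_r}\qquad(r\ge r_0),\qquad\zeta\in[0,1].
\]
Put $\omega_r=Q\beta_r$, and split this vector into halves $\omega_r^1,\omega_r^2\in\T^{d_r}$. Let $I_r=\{l:\|y_{r,l}\|<\kappa\}$ and $\theta_r=(\omega_{r,l})_{l\in I_r}$. Let $A$ be the set on which
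\begin{align}
&|\E_l\cos2\pi z_{r,l}|\le0.01\quad\text{and}\quad\E_l|\cos2\pi z_{r,l}|\ge0.6&&\text{for all }r\ge r_0,\label{A1}\\
&|\E_l\cos2\pi jy_{r,l}|\le\eta\ \ (1\le j<J)\quad\text{and}\quad|I_r|\le6\kappa d_r&&\text{for all }r>r_0,\label{A2}\\
&\|y_{r_0,l}\|\le10^{-3}&&\text{for all }l.\label{A3}
\end{align}
The mean of $|\cos2\pi u|$ is $2/\pi>0.6$, and the expected size of $I_r$ is $4\kappa d_r$. By Chebyshev's inequality, conditions \eqref{A1} and \eqref{A2} fail at level $r$ with probability $O_J(2^{-r})$. They are independent of \eqref{A3}, so $\mu(A)>0$ when $r_0$ is large.

\emph{The transformations.} For each $r\ge r_0$ and $l\le d_r$ we define $k_{r,l}=(k_{r,l}^1,k_{r,l}^2)\in\Z^{I_{r+1}}\times\Z^{I_{r+1}}$, depending only on $z_r$ and $y_{r+1}$. Suppose that $1\le|I_{r+1}|\le6\kappa d_{r+1}$. Then $d'=2|I_{r+1}|\le24\kappa d_r$, so Lemma \ref{Code} applies with $d=d_r$. We use $c_l=e(z_{r,l})$ if $\cos2\pi z_{r,l}\ge0$, and $c_l=0$ otherwise. We may require that $k_{r,l}=0$ when $c_l=0$, and we make the choice measurable by taking the first valid one in a fixed enumeration. For other sizes of $I_{r+1}$ we set $k_{r,l}=0$. Define
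\[
\gamma_{r,l}^i=\omega_{r,l}^i+k_{r,l}^i\cdot\theta_{r+1}\qquad(i=1,2).
\]
Condition on all the $z_r$ and $y_r$, and on $\omega_{r_1+1}$ for some $r_1$. The map $(\omega_r)_{r\le r_1}\mapsto(\gamma_r)_{r\le r_1}$ is then a triangular system of translations, so it preserves Haar measure. It follows that the triples $(z_{r,l},\gamma_{r,l}^1,\gamma_{r,l}^2)$ are independent and uniformly distributed in $\T^3$.

The polynomials $1,p_1,p_2$ form a $\Z$-basis for the polynomials in $\Z[n]$ of degree at most $2$. Identify $(z,\gamma^1,\gamma^2)\in\T^3$ with the formal polynomial $z+p_1(n)\gamma^1+p_2(n)\gamma^2$. The substitution $n\mapsto n+1$ then defines a unipotent automorphism $T_0$ of $\T^3$, and the first coordinate of $T_0^n(z,\gamma^1,\gamma^2)$ is $z+p_1(n)\gamma^1+p_2(n)\gamma^2$.

Because of the extra coordinate $\zeta$, the conditional measures of $\mu$ over the family of triples are non-atomic. By Rokhlin's theorem \cite{Ro}, $X$ is isomorphic to $(\T^3)^\N\times[0,1]$ by a map whose first component is that family. Let $T$ act as $T_0$ on every triple and as the identity on $[0,1]$. Let $S$ replace every $y_r$ by $y_r+\beta_r$ and fix the remaining original coordinates. Each of $T$ and $S$ is isomorphic to a countable product of unipotent toral automorphisms and identity maps, so both have zero entropy.

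\emph{There are no returns.} Fix $n\in\N$. For an element $\omega$ of $\T$, or a vector of such elements, put
\[
\rho(\omega)=\tfrac12\big(P(p_1(n)\omega)+P(p_2(n)\omega)\big).
\]
We will show that almost every point of the intersection in \eqref{NonRec} satisfies
\begin{equation}\label{Small}
\rho(\omega_r)\le10^{-4}\qquad\text{for every }r\ge r_0.
\end{equation}
This is enough, since $\rho(\omega_r)$ is the average of $2d_r$ independent bounded variables of mean $1$, so that \eqref{Small} has probability zero.

For $r=r_0$, we apply \eqref{A3} to the point and to its images under $S^{Qp_i(n)}$. This gives $\|p_i(n)\omega_{r_0,l}\|\le2\cdot10^{-3}$. As $P(u)\le2\pi^2\|u\|^2$, the bound \eqref{Small} holds for $r_0$. Suppose that it holds for $r$.

We first use the return under $T$ to show that $\rho(\theta_{r+1})<\eta$ if $I_{r+1}$ is nonempty. Put $w=(p_1(n)\theta_{r+1},p_2(n)\theta_{r+1})$, so that $P(w)=\rho(\theta_{r+1})$. The map $T^n$ sends $z_{r,l}$ to
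\[
z'_l=z_{r,l}+k_{r,l}\cdot w+u_l,\qquad\text{where }u_l=p_1(n)\omega_{r,l}^1+p_2(n)\omega_{r,l}^2.
\]
By the Cauchy--Schwarz inequality,
\[
\E_l|e(u_l)-1|\le2\rho(\omega_r^1)^{1/2}+2\rho(\omega_r^2)^{1/2}\le4\rho(\omega_r)^{1/2}\le0.04.
\]
Now consider $\E_l\cos2\pi(z_{r,l}+k_{r,l}\cdot w)$. The indices with $\cos2\pi z_{r,l}<0$ have $k_{r,l}=0$, and by \eqref{A1} they contribute at most $(0.01-0.6)/2=-0.295$. If $P(w)\ge\eta$, then the other indices contribute at most $0.1$, by the choice of the $k_{r,l}$. We would then have $\E_l\cos2\pi z'_l\le-0.155$, which contradicts \eqref{A1} at the image point. Hence $\rho(\theta_{r+1})<\eta$.

We next use the returns under $S$, and we omit the index $r+1$ from the notation. For $1\le j<J$ and $i=1,2$, the vectors $y$ and $y\pm(Q/j)p_i(n)\beta$ all satisfy \eqref{A2}. Since
\[
\tfrac12\sum_\pm\cos2\pi j\big(y_l\pm(Q/j)p_i(n)\beta_l\big)=\cos(2\pi jy_l)\big(1-P(p_i(n)\omega_l)\big),
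\]
we obtain $|\E_l\cos(2\pi jy_l)\rho(\omega_l)|\le2\eta$. The Fej\'er kernel $F(u)=1+2\sum_{j<J}(1-j/J)\cos2\pi ju$ satisfies $0\le F\le J$, and $F(u)\le1/(4J\|u\|^2)\le\frac14$ when $\|u\|\ge\kappa$. Separating the indices outside $I$ from those in $I$, we find that
\[
\rho(\omega)\le\E_l\,F(y_l)\rho(\omega_l)+2J\eta\le\tfrac14\rho(\omega)+J\eta+2J\eta.
\]
Thus $\rho(\omega_{r+1})\le4J\eta=10^{-4}$, and the induction is complete.
\end{proof}

\begin{remark}
The construction needs the span of $1,p_1,p_2$ to be invariant under $n\mapsto n+1$. No nonzero space of polynomials divisible by $n^2$ has this property, even after the constants are added. This is where it departs from the setting of Theorem \ref{MainIntro}.
\end{remark}

\end{document}
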